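# Nearly Tight Bounds for Oblivious Single-Sink Buy-at-Bulk

Claude

*Autonomous unpublished manuscript*

**Abstract.** In single-sink buy-at-bulk with an unknown concave cost function, we want a random tree that is good in expectation for every cost function. We show that the best possible ratio lies between 3.591 and 3.786. The previous upper bound was 16.95. In polynomial time we achieve ratio 9.2, down from 47.07. This also beats the best ratio, 20.41, for a cost function known in advance. Finally, some single tree is a 10-approximation for all concave functions simultaneously.

## 1. Problem and results

We are given a connected graph $G=(V,E)$ with lengths $\ell_e$, a root $r$, and integer demands $d_v\ge0$ of total $D\ge1$, with $d_r=0$. After contracting zero-length edges and scaling, every $\ell_e\ge1$. Put $\Lambda=\sum_e\ell_e$.

A *routing tree* $T$ contains $r$ and all demand vertices. Sending the demands to $r$ puts a load $x_e$ on each edge. Let $\mathcal F$ be the set of concave nondecreasing functions $f$ with $f(0)=0$. Write $f(T)=\sum_e\ell_ef(x_e)$ and $\mathrm{OPT}_f=\min_Tf(T)$.

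- The *oblivious ratio* of a random tree $T$ is $\sup_{f\in\mathcal F}\mathbb E f(T)/\mathrm{OPT}_f$.
- The *simultaneous ratio* of a fixed tree is the same supremum without the expectation.

### Previous work

Goel and Post [1] proved that the oblivious ratio is bounded by a very large constant. In [2] they showed that a tree of simultaneous ratio 16.95 exists. They also achieved 47.07 in randomized polynomial time and 55.58 deterministically. To my knowledge these are still the best bounds for either objective, and their construction is still the one used in [3].

For known costs, Grandoni and Rothvoß [4] achieve 20.41, and 40.82 in the unsplittable cable model.

Goel and Post [2] asked for lower bounds. The cost-distance gap instances of Foos, Held and Spitzley [5] imply a lower bound of $1+1/\sqrt2$.

### New results

| | Previous | This paper |
|---|---|---|
| Oblivious, existence | 16.95 | **3.786** |
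| Oblivious, lower bound | 1.707 | **3.591** |
| Oblivious, polynomial time | 47.07 | **9.2** |
| Known concave cost, polynomial time | 20.41 | **9.2** |
| Cables, splittable / unsplittable | 20.41 / 40.82 | **18.4 / 18.4** |
| Simultaneous, existence | 16.95 | **10** |
| Simultaneous, randomized / deterministic polynomial time | 47.07 / 55.58 | **28 / 32.9** |

Let $A_M(x)=\min(x,M)$. A *core* is a subtree $C$ of $G$ containing $r$. Its *length* and *rent* are
$$B(C)=\sum_{e\in C}\ell_e,\qquad R(C)=\sum_vd_v\operatorname{dist}(v,C).$$
For $q>1$ put
$$\alpha=\frac{q+1}{\ln q},\qquad c=\frac{q+3}{4}.$$
Let $\gamma=3.5911\ldots$ solve $\gamma\ln\gamma=\gamma+1$. It is the minimum value of $\alpha$, attained at $q=\gamma$.

**Theorem 1.** For every $q>1$, every instance has a random routing tree $T$ such that
$$\mathbb E A_M(T)\le \alpha R(C)+\mathrm e\,c\,MB(C)\quad\text{for all }M>0\text{ and all cores }C.$$
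For $q=2.57$, its oblivious ratio is less than $3.786$.

**Theorem 2.** For every $\varepsilon>0$, there is an instance on which every random tree has oblivious ratio at least $\gamma-\varepsilon$. Moreover, a guarantee $\mathbb EA_M(T)\le\alpha'R(C)+\beta'MB(C)$ that holds on all instances must have $\alpha'\ge\gamma$, whatever the constant $\beta'$.

So the rent coefficient of Theorem 1 at $q=\gamma$ is exactly optimal. The optimal oblivious ratio is determined to within 5.5%. Its exact value remains open.

**Theorem 3.** A randomized polynomial-time algorithm has oblivious ratio at most $9.2$.

**Theorem 4.** Every instance has a tree of simultaneous ratio at most $10$. Ratio $28$ is achievable with high probability in polynomial time, and ratio $32.9$ deterministically.

### Method and credit

Combining cores in layers comes from [2]. The unbiased rounding of demands is due to Gupta, Kumar and Roughgarden [6]. The constant $\gamma$, and the use of a shortest path to select which structures to concatenate, come from Goemans and Kleinberg's work on minimum latency [7]. Randomly shifted geometric grids are standard in online bidding [8].

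The main new step is Proposition 8. A concavity argument shows that the Goemans–Kleinberg bound has enough slack to pay for aggregation inside the cores, with no increase in $\alpha$.

## 2. Preliminaries

Write $\mathrm{OPT}_M$ for $\mathrm{OPT}_{A_M}$. On $\{0,\dots,D\}$, each $f\in\mathcal F$ equals a nonnegative combination $\sum_{M=1}^Da_MA_M$, and $\sum_M a_M\mathrm{OPT}_M\le\mathrm{OPT}_f$. So for both objectives it suffices to consider $A_M$ with $1\le M\le D$.

We also have
$$\mathrm{OPT}_M=\min_C\,\bigl(R(C)+MB(C)\bigr).\tag{1}$$
For "$\ge$", take the core formed by $r$ and the edges of load at least $M$ in an optimal tree. For "$\le$", extend $C$ by a shortest-path forest.

For a core $C$, let $\pi_C(v)$ be a vertex of $C$ nearest to $v$. For $e\in C$, let $V_e$ be the set of vertices $v$ such that $e$ separates $\pi_C(v)$ from $r$ in $C$.

Suppose a function $y$ has $y(r)=0$ and changes by at most $\ell_e$ across each edge $e\in C$. Telescoping along root paths gives, for any vectors $z,z'$,
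$$\sum_v(z_v-z'_v)\,y(\pi_C(v))\le\sum_{e\in C}\ell_e\,|z(V_e)-z'(V_e)|.\tag{2}$$

**Lemma 5 (rounding).** Given a core $C$, a vector $z\in\mathbb R_{\ge0}^V$ and $\mu>0$, there is a random $z'\in(\mu\mathbb Z_{\ge0})^V$ with $\mathbb Ez'=z$ such that, for all $e\in C$,
$$|z(V_e)-z'(V_e)|\le\mu,\qquad \mathbb E|z(V_e)-z'(V_e)|\le\mu/2 .$$
It has $O(|V|)$ possible outcomes, computable in polynomial time.

*Proof.* Order the vertices $v$ by the position of $\pi_C(v)$ in a preorder of $C$. Give them consecutive half-open intervals of lengths $z_v$. Each $V_e$ then corresponds to an interval.

For $U$ uniform in $[0,1)$, let $z'_v$ be $\mu$ times the number of points of $\mu(U+\mathbb Z)$ in the interval of $v$. This is unbiased, and it rounds $z(V_e)$ to an adjacent multiple of $\mu$. If $z(V_e)/\mu$ has fractional part $\theta$, the expected error is $2\theta(1-\theta)\mu\le\mu/2$. ∎

A *routing flow* is a real signed flow $x$ with net outflow $d_v$ at each $v\ne r$. Its cost $\sum_e\ell_ef(|x_e|)$ is subadditive in $x$.

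**Lemma 6 (flows to trees).** From a routing flow $x$, one can sample in polynomial time a routing tree $T$ with $\mathbb Ef(T)\le\sum_e\ell_ef(|x_e|)$ for all $f\in\mathcal F$.

*Proof.* Orient the edges along the flow and cancel directed cycles. Every maximal directed path now ends at $r$. Each vertex with positive outflow independently picks one outgoing arc, with probability proportional to its flow. The chosen arcs form a routing tree. By induction in topological order, the expected load of each arc equals its flow. Apply Jensen's inequality. ∎

## 3. The upper bound

A *ladder* is a sequence $C_0,\dots,C_n$ of random cores whose mean rents $R_j$ and mean lengths $B_j$ satisfy
$$0=R_0\le R_1\le\dots\le R_n,\qquad C_n=\{r\}.$$

### 3.1 Routing through a ladder

Given thresholds $\mu_0,\dots,\mu_{n-1}>0$, put
$$h_j(M)=\min(1,M/\mu_j),\qquad g_j(M)=\min(M,\mu_j/2).$$
On the index set $\{0,\dots,n\}$, give each arc $(j,k)$ with $j<k$ the weight
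$$w_M(j,k)=h_j(M)(R_j+R_k)+g_j(M)B_j.\tag{3}$$

**Claim.** Every path from $0$ to $n$ yields a random routing tree, independent of $M$, whose expected $A_M$-cost is at most the $w_M$-weight of the path.

*Proof.* Draw the cores first. We maintain a vector $z$ whose expectation, given the cores, is $d$. At index $j$, mass $z_v$ sits at $\pi_{C_j}(v)$. Initially $z=d$, which needs no movement because $R_0=0$. An arc $(j,k)$ is implemented in two steps.

1. Round $z$ to $z'$ by Lemma 5, using $C_j$ and $\mu_j$. Send the signed amount $z(V_e)-z'(V_e)$ toward $r$ on each $e\in C_j$. The root absorbs any imbalance. By Jensen's inequality, the expected cost is at most $g_j(M)B_j$.
2. Send each $z'_v$ from $\pi_{C_j}(v)$ to $v$, and then to $\pi_{C_k}(v)$, along shortest paths. Since $z'_v$ is $0$ or at least $\mu_j$, we have $A_M(z'_v)\le h_j(M)z'_v$. The expected cost is at most $h_j(M)(R_j+R_k)$.

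Continue with $z'$ in place of $z$. At index $n$ all mass is at $r$, so the sum of these flows is a routing flow. Apply subadditivity and Lemma 6. ∎

### 3.2 An inequality for concave functions

Let $\lambda=\ln q$, and let $Z=q^U$ with $U$ uniform in $[0,1)$. Put $\bar q=\mathbb EZ=(q-1)/\lambda$, so that $\alpha-\bar q=2/\lambda$.

**Lemma 7.** For $0<a<b$ there is $p\in(0,1)$ with the following properties. Put
$$Y=\bar q(b-a)+2ap,\qquad S=\alpha(b-a)-Y.$$

(i) $S>0$ and $p\bigl(1+\frac{Y}{2S}\bigr)\le c$.

(ii) Every concave nondecreasing piecewise linear function $Q$ on $[0,\infty)$ satisfies
$$\mathbb EQ(Zb)-\mathbb EQ(Za)\le p\Bigl[Q\Bigl(a+\frac{\bar q(b-a)}p\Bigr)-Q(a)\Bigr].$$

*Proof.* Scale so that $a=1$, and let $\Delta=b-1$. Choose $x\in(0,\lambda)$ with
$$b=\frac{e^x(q-1-x)}{q-e^x}.\tag{4}$$
This is possible because the right side equals $1$ at $x=0$ and tends to infinity as $x\to\lambda$. Set $p=x/\lambda$. From (4),
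$$b>e^x,\qquad \Delta-x=\frac{q(e^x-1-x)}{q-e^x}>0 .$$

(i) We have $S=\frac2\lambda(\Delta-x)>0$. Since $Y=\alpha\Delta-S$,
$$p\Bigl(1+\frac Y{2S}\Bigr)=\frac1{4\lambda}\Bigl((q+3)x+(q+1)\frac{x^2}{\Delta-x}\Bigr).\tag{5}$$
Let $y=\lambda-x$. We use three inequalities:
$$e^x-1-x\ge\frac{x^2}2\Bigl(1+\frac x3\Bigr),\qquad 1-e^{-y}\le\frac y{1+y/2},\qquad \ln q\ge\frac{3(q-1)}{q+3}.$$
The first two are standard. In the third, the difference of the two sides vanishes at $q=1$ and has derivative $(q-3)^2/(q(q+3)^2)\ge0$. Together they give
$$\frac{x^2}{\Delta-x}=\frac{x^2(1-e^{-y})}{e^x-1-x}\le\frac{2y}{(1+x/3)(1+y/2)}\le\frac{2y}{1+\lambda/3}\le\frac{q+3}{q+1}\,y .$$
So (5) is at most $(q+3)(x+y)/(4\lambda)=c$.

(ii) On a bounded interval, $Q$ is a constant plus a nonnegative combination of functions $\min(\cdot,t)$. It suffices to treat one such function. For $t\le1$ both sides vanish. For $t>1$ the claim reads
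$$W(t):=\int_1^t\omega(s)\,ds\le\min\{p(t-1),\ \bar q\Delta\},\qquad\text{where }\omega(s)=\Pr[Z<s<Zb].$$
The second bound holds because $W(\infty)=\mathbb E[Zb-Z]=\bar q\Delta$.

For the first bound, note that $\omega$ vanishes beyond $qb$, and on $[1,qb]$
$$\lambda\,\omega(s)=\min\{\ln s,\ \ln b,\ \lambda,\ \ln(qb/s)\}.$$
Let $t^*=qbe^{-x}$. Since $x<\min(\lambda,\ln b)$, we have $\omega>p$ exactly on $(e^x,t^*)$. So $W(t)-p(t-1)$ is maximized at $t=1$, where it is zero, or at $t=t^*$. Now
$$\lambda W(t^*)=(q-1)\Delta-\int_{t^*}^{qb}\ln\frac{qb}s\,ds=(q-1)\Delta-(qb-t^*-xt^*).$$
Hence
$$\lambda\bigl(W(t^*)-p(t^*-1)\bigr)=b(qe^{-x}-1)-(q-1-x),$$
which is zero by (4). ∎

### 3.3 Choosing the path

**Proposition 8.** For every ladder there is a random routing tree $T$ such that, for all $M>0$ and all $k$,
$$\mathbb EA_M(T)\le\alpha R_k+cM\sum_{j\ge k}B_j .$$

*Proof.* If $R_j=R_{j+1}$, delete $C_j$; the bound for $j$ follows from the bound for $j+1$. So assume the rents strictly increase. Then $B_j>0$ for $j<n$.

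*Thresholds.* For $1\le j<n$, take $p_j,Y_j,S_j$ from Lemma 7 with $(a,b)=(R_j,R_{j+1})$. For $j=0$, take $p_0=1$, $Y_0=\bar qR_1$ and $S_0=\alpha R_1-Y_0$. These satisfy (i) with equality. Define
$$\mu_j=\frac{2S_j}{p_jB_j},\qquad \Phi(M)=\sum_{j<n}\bigl(h_j(M)Y_j+p_jg_j(M)B_j\bigr).$$
The $j$-th term of $\Phi(M)$ is at most each of the quantities
$$Y_j+\frac{p_j\mu_jB_j}2=\alpha(R_{j+1}-R_j),\qquad M\Bigl(\frac{Y_j}{\mu_j}+p_jB_j\Bigr)=MB_j\,p_j\Bigl(1+\frac{Y_j}{2S_j}\Bigr)\le cMB_j.$$
Use the first bound for $j<k$ and the second for $j\ge k$. This gives $\Phi(M)\le\alpha R_k+cM\sum_{j\ge k}B_j$. By the Claim, it suffices to find a random path whose expected $w_M$-weight is at most $\Phi(M)$ for all $M$.

*Reduction to one weight function.* The weights (3) and $\Phi$ are continuous and piecewise linear in $M$. They vanish at $0$, have all their breakpoints in $\mathcal M=\{\mu_j,\mu_j/2:j<n\}$, and are eventually constant. So only $M\in\mathcal M$ matters.

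By the minimax theorem, it suffices to treat an arbitrary convex combination over $M\in\mathcal M$. Let $h_j,g_j$ be the corresponding averages of $h_j(M),g_j(M)$. Let $L_k$ be the shortest distance from $0$ to $k$ under the averaged weights. We must prove
$$L_n\le\sum_{j<n}(h_jY_j+p_jg_jB_j).\tag{6}$$

*A concave potential.* The sequence $L_k$ is nondecreasing. Indeed, given a path to a later index, redirect to $k$ its first arc that reaches or passes $k$; this does not increase that arc's weight. Define
$$Q(t)=\min_{j<n}\,\bigl[L_j+h_j(R_j+t)+g_jB_j\bigr].$$
This function is concave, nondecreasing and piecewise linear. Also $Q(R_k)\ge L_k$: a term with $j<k$ is the weight of a path to $k$, and a term with $j\ge k$ is at least $L_j\ge L_k$. Therefore
$$Q(t)-Q(R_j)\le h_j(R_j+t)+g_jB_j\qquad(j<n,\ t\ge0).$$
Combining this with Lemma 7(ii) gives
$$\mathbb EQ(ZR_{j+1})-\mathbb EQ(ZR_j)\le h_jY_j+p_jg_jB_j\qquad(1\le j<n).$$
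The term $j=0$ in the definition of $Q$ gives $\mathbb EQ(ZR_1)\le h_0Y_0+g_0B_0$. Sum these inequalities and use $L_n\le Q(R_n)\le\mathbb EQ(ZR_n)$. This proves (6). ∎

The proof is constructive. A distribution over paths is a unit flow in an acyclic graph, so it can be found by a linear program with $O(n^2)$ variables and at most $2n$ additional constraints.

### 3.4 Choosing the ladder

Let $\mathcal L$ be a list of cores that includes $\{r\}$ and a core of rent zero. Let $F(t)$ be the least mean rent of a distribution on $\mathcal L$ with mean length at most $t$. The function $F$ is nonincreasing.

**Proposition 9.** For every $\kappa>1$ there is a random routing tree $T$ such that, for all $M>0$ and all $b\in[1,3\Lambda]$,
$$\mathbb EA_M(T)\le\frac{\alpha}{\ln\kappa}\int_b^{\kappa b}F(t)\frac{dt}t+\frac{c\,\kappa}{\ln\kappa}\,Mb .\tag{7}$$
It also satisfies $\mathbb EA_M(T)\le\alpha R(\{r\})$.

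*Proof.* Draw $U$ uniformly from $[0,1)$ and put $b_j=3\Lambda\kappa^{U-j}$. For each $j\ge0$ with $b_j\ge1$, let $C_j$ be a distribution attaining $F(b_j)$. Append $\{r\}$. This is a ladder, and we apply Proposition 8 to it. Its last index gives the second bound.

For (7), let $k$ be the last index with $b_k\ge b$. Then $\log_\kappa(b_k/b)$ is uniform in $[0,1)$. So $\alpha\,\mathbb ER_k$ is the first term of (7), and
$$\mathbb E\sum_{j\ge k}B_j\le\frac\kappa{\kappa-1}\,\mathbb Eb_k=\frac{\kappa b}{\ln\kappa}.\qquad∎$$

**Proof of Theorem 1.** Let $\mathcal L$ contain all cores, and take $\kappa=\mathrm e$. For $C\neq\{r\}$, use (7) with $b=B(C)$, noting that $F(t)\le R(C)$ for $t\ge b$. For $C=\{r\}$, use the second bound.

At $q=2.57$ we have $\alpha<3.783$ and $\mathrm e\,c<3.786$. The ratio follows from (1). ∎

## 4. The lower bound: proof of Theorem 2

**The instance.** Fix $k\ge2$. Put $\Gamma=2\sum_{i=1}^k(i+1)$, $K=\Gamma^2$ and $N=K^{2k}$. There are $N$ clients of unit demand.

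For $0\le i\le k$, split the clients into *level-$i$ blocks* of $K^{2i}$ consecutive clients. Each block of level $i\ge1$ has a *hub*, joined to each of its clients by an edge of length $i+1$. There are no other edges. The root is the unique hub of level $k$.

For $1\le i\le k$ let $M_i=K^{2i-1}$. Let $C_i$ be a shortest-path tree from the root to the level-$i$ hubs. Each such hub is within distance $2(k+1)$ of the root, so
$$R(C_i)\le(i+1)N,\qquad M_iB(C_i)\le 2(k+1)N/K\le N.\tag{8}$$

**The cost of an arbitrary tree.** Fix a routing tree $T$ and a client $v$. Along the path from $v$ to the root, list the hub levels that exceed all earlier ones: $j_1<\dots<j_m=k$. If $j_s$ is the first of these that is at least $i$, put
$$\tau_i(v)=2\sum_{l<s}(j_l+1)+(j_s+1)\le\Gamma.$$
The path has length at least $\tau_i(v)$ when it first reaches a hub of level at least $i$. We claim that
$$A_{M_i}(T)\ge\sum_v\tau_i(v)-N.\tag{9}$$

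This is clear if $A_{M_i}(T)\ge N\Gamma$. Otherwise at most $N\Gamma/M_i$ edges are *heavy*, meaning that their load is at least $M_i$. Each edge has exactly one client endpoint. Call a level-$(i-1)$ block *bad* if it contains an endpoint of a heavy edge. Bad blocks contain at most $N\Gamma/K=N/\Gamma$ clients, and these contribute at most $N$ to the sum in (9).

Until it reaches a hub of level at least $i$, a client's path visits only clients of its own level-$(i-1)$ block. If that block is not bad, this part of the path has no heavy edge, so the client pays its full length. This proves (9).

**Averaging over levels.** Put $w_i=\frac1i-\frac1{i+1}$ for $i<k$, and $w_k=\frac1k$. Then $\sum_{i>j}w_i=\frac1{j+1}$ for $0\le j<k$. Also $\sum_i iw_i=H_k$, the $k$-th harmonic number.

Let $j_0=0$ and $y_s=(j_s+1)/(j_{s-1}+1)$. For all $y>0$ we have $1+y\ge\gamma\ln y$, since the difference is minimized at $y=\gamma$, where it is zero. Summing the increments of $\tau_i(v)$ gives
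$$\sum_iw_i\tau_i(v)=y_1+\sum_{s\ge2}(1+y_s)\ge\gamma\sum_s\ln y_s-1=\gamma\ln(k+1)-1 .$$
By (9), every tree satisfies $\sum_iw_iA_{M_i}(T)\ge N(\gamma\ln(k+1)-2)$. So every random tree satisfies this in expectation.

Suppose $\mathbb EA_{M_i}(T)\le\alpha'R(C_i)+\beta'M_iB(C_i)$ for all $i$. Then (8) gives
$$\alpha'(H_k+1)+\beta'\ge\gamma\ln(k+1)-2 .$$
Letting $k\to\infty$ proves the second statement of the theorem. By (1), oblivious ratio $\rho$ implies the hypothesis with $\alpha'=\beta'=\rho$. This proves the first statement. ∎

## 5. Polynomial time

Fix a small $\varepsilon>0$. Steiner tree has a polynomial-time $\sigma$-approximation with $\sigma=\ln4+\varepsilon$ [9].

For a rate $p>0$, form a set $S$ by sampling each vertex $v$ independently with probability $1-e^{-pd_v}$. Let $C_p$ be a $\sigma$-approximate Steiner tree on $S\cup\{r\}$.

The next lemma is the core-detouring bound of Eisenbrand, Grandoni, Rothvoß and Schäfer [10]. We include a proof because we need it for all rates and all comparison cores.

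**Lemma 10.** For every core $C$, with rent $R$ and length $B$,
$$\mathbb EB(C_p)\le\sigma(B+pR),\qquad \mathbb ER(C_p)\le2R+0.807\,B/p .$$

*Proof.* Joining each sampled vertex to $C$ by a shortest path proves the first bound.

For the second, lay out intervals of lengths $d_v$ as in Lemma 5. Take a Poisson process of rate $p$ on the whole real line, and let $S$ consist of the vertices whose intervals contain a point. Let $z_v$ be the measure of the set of reals whose nearest Poisson point lies in the interval of $v$. By stationarity $\mathbb Ez_v=d_v$, and $z_v>0$ only if $v\in S$.

Apply (2) to $y=\operatorname{dist}(\cdot,S\cup\{r\})$. Since $y(\pi_C(v))\le\operatorname{dist}(v,C)$ for $v\in S$,
$$R(C_p)\le R+\sum_vd_v\,y(\pi_C(v))\le R+\sum_vz_v\operatorname{dist}(v,C)+\sum_{e\in C}\ell_e|d(V_e)-z(V_e)| .$$
The first sum on the right has mean $R$. It remains to show that $\mathbb E|d(V_e)-z(V_e)|\le0.807/p$.

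Scale so that $p=1$, and let $x=d(V_e)$ and $X=z(V_e)$. With probability $e^{-x}$, the interval of $V_e$ contains no point and $X=0$. Otherwise $X=x+(I-J)/2$, where:

- $I$ is the sum of the distances from the two endpoints to the next points outside the interval. It has density $se^{-s}$ and is independent of the points inside.
- $J$ is the sum of the distances from the two endpoints to the nearest points inside. It has density $se^{-s}$ on $(0,x)$ and an atom of mass $xe^{-x}$ at $x$.

Let $g(s)=\mathbb E(s-I)_+=s-2+(s+2)e^{-s}$. Since $\mathbb EX=x$,
$$\begin{aligned}\mathbb E|X-x|=2\,\mathbb E(x-X)_+&=2xe^{-x}+xe^{-x}g(x)+\int_0^xse^{-s}g(s)\,ds\\&=\tfrac34+e^{-2x}\bigl(\tfrac{x^2}2+\tfrac x2-\tfrac34\bigr).\end{aligned}$$
The maximum is attained at $x=\sqrt2$ and is less than $0.807$. ∎

**Proof of Theorem 3.**

*Algorithm.* Form a list $\mathcal L$ consisting of:

- the core $\{r\}$;
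- a $\sigma$-approximate Steiner tree on $r$ and all demand vertices;
- polynomially many independent copies of $C_p$, for each $p$ in a geometric grid of ratio $1+\varepsilon$ covering $[1/(2D\Lambda),\,6\Lambda]$.

Output the tree of Proposition 9 with $q=3$ and $\kappa=4$.

The ladder has $O(\log(3\Lambda))$ members, each found by a linear program, so the running time is polynomial. Real parameters are computed to polynomially many bits. This loses only a factor $1+O(\varepsilon)$, because perturbing a threshold by a factor $1+\varepsilon$ changes the weights (3) by at most that factor.

*Quality of the list.* Fix a grid rate, and normalize the mean rent and mean length of $C_p$ to $1$. Consider pairs $(a,a')$ of nonnegative multiples of $\varepsilon$ with $a+a'\le1+2\varepsilon$. By Markov's inequality, each copy satisfies
$$aR(C_p)+a'B(C_p)\le(1+\varepsilon)(1+2\varepsilon)$$
with probability at least $\varepsilon/(1+\varepsilon)$. Take enough copies that, with probability at least $1-\varepsilon/(D\Lambda)$, every grid rate and every pair has such a copy.

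Every tree has $A_M$-cost at most $D\Lambda$, and $\mathrm{OPT}_M\ge1$ for $M\ge1$. So the failure event adds at most $\varepsilon$ to the ratio. Assume it does not occur.

Any pair of convex weights can be rounded up to one of the pairs above. By the minimax theorem, for each grid rate some mixture of its copies has both normalized means at most $1+O(\varepsilon)$. Hence, for every $p$ in the covered range, some distribution on $\mathcal L$ meets both bounds of Lemma 10 up to a factor $\xi=1+O(\varepsilon)$.

*The ratio.* Fix $M\ge1$ and a core attaining (1), with rent $R$ and length $B$. If $B=0$, the second bound of Proposition 9 suffices. Otherwise, we claim that
$$F(\xi\sigma wB)\le\xi R\Bigl(2+\frac{0.807}{w-1}\Bigr)\qquad\text{for }1.53\le w\le6.12 .$$
If $R>0$, use the rate $p=(w-1)B/R$. It lies in the covered range because $1\le B\le\Lambda$ and $1\le R\le D\Lambda$. If $R=0$, use the Steiner tree on all demands.

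Apply (7) with $b=1.53\,\xi\sigma B\le3\Lambda$. Up to a factor $1+O(\varepsilon)$, the expected cost is at most
$$\frac4{\ln3}\Bigl(2+\frac{0.807}{\ln4}\ln\frac{5.12}{2.12}\Bigr)R+\frac32\cdot4\cdot1.53\,MB\ \le\ 9.16\,R+9.18\,MB .$$
For small enough $\varepsilon$, the ratio is at most $9.2$. ∎

**Cables.** In the cable model, type $i$ has capacity $u_i$ and cost $s_i$ per unit length, and any number of copies may be installed on an edge. Let $g(x)$ be the least cost of providing capacity $x$. Define $f(x)=\min_is_i(1+x/u_i)$ for $x>0$, and $f(0)=0$.

Then $f\in\mathcal F$ and $g\le f\le2g$. For the last inequality, take the type with least $s_i/u_i$ among those in an optimal purchase; both $s_i$ and $xs_i/u_i$ are at most $g(x)$.

By Lemma 6, $\mathrm{OPT}_f$ is at most twice the splittable optimum. So this standard reduction turns Theorem 3 into an unsplittable routing whose expected cost is at most $18.4$ times the splittable optimum.

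## 6. One tree for all costs

**Proposition 11.** Let $\mathcal L$ be a list of cores that includes $\{r\}$ and a core of rent zero. Put $\varphi(M)=\min_{C\in\mathcal L}(R(C)+MB(C))$. In deterministic time polynomial in the instance and the list, one can find a routing tree with $A_M(T)\le10\,\varphi(M)$ for all $M>0$.

*Proof.*

**Step 1: linking two cores.** This is a demand-weighted version of the light approximate shortest-path trees of [11].

We maintain acyclic parent pointers that lead every demand to the current core $C$. Vertices of $C$ have no pointer. Suppose the demand-weighted length of these paths is at most $t$. Let $C'$ be another core, and let $\mu>0$.

Put $y=\operatorname{dist}(\cdot,C')$, and let $z_u$ be the demand arriving at $u\in C$. By the triangle inequality, $\sum z_uy(u)\le t+R(C')$. Choose an outcome $z'$ of Lemma 5 with $\sum z'_uy(u)\le\sum z_uy(u)$.

Let $H$ consist of $C$ together with a shortest path to $C'$ from each $u$ with $z'_u>0$. Each such $z'_u$ is at least $\mu$, so
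$$\ell(H)\le B(C)+\frac{t+R(C')}\mu.\tag{10}$$
Let $y_H\ge y$ be the distance to $V(C')$ within $H$. It equals $y$ on the added paths. Applying (2) to $y_H$ gives
$$\sum_uz_u\bigl(y_H(u)-y(u)\bigr)\le\mu B(C).$$

Delete the pointers at vertices of $C'$. Redirect every other vertex of $H$ along a shortest path in $H$ to $V(C')$. The pointers remain acyclic.

Consider a demand at $v$ whose old path had length $t_v$ and ended at $u$. It now follows that path until it first meets $V(H)\cup V(C')$, at a vertex $x$. Either $x=u$, or the remaining path has length exactly $y(x)$. Since $y(x)\le t_v+y(v)$, the new length is at most $2t_v+y(v)+y_H(u)-y(u)$. So the new demand-weighted length is at most
$$2t+R(C')+\mu B(C).\tag{11}$$

**Step 2: selecting the cores.** Keep one core for each linear piece of the concave function $\varphi$. Order them by increasing rent, and hence by decreasing length. Let $C_0$ be the first, which has rent zero. Write $R_i=R(C_i)$ and $B_i=B(C_i)$, and put $a_0=0$.

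While $B_i>0$, choose $\mu_i>0$ and a supporting line $M\mapsto x_i+My_i$ of $\varphi$ at $\mu_i$ such that, with $X_i=\mu_iy_i$,
$$\mu_iB_i=x_i+\tfrac43X_i .$$
Such a choice exists. The pairs $(\mu,y)$, with $y$ a supporting slope at $\mu$, form a connected curve. Along it, $\varphi(\mu)/\mu+y/3$ varies continuously from $\frac43B_0$ down to the limit $0$.

Put $a_{i+1}=4x_i+X_i$, and let $C_{i+1}$ be the last core with rent at most $a_{i+1}$. We have
$$B_{i+1}\le y_i\le\tfrac34B_i,\qquad x_i\ge a_i.\tag{12}$$

For the first statement, some core that is optimal at $\mu_i$ has length at most $y_i$. Its rent is at most $\varphi(\mu_i)=x_i+X_i\le a_{i+1}$, so $C_{i+1}$ is that core or a later one.

The second statement is trivial for $i=0$. For $i\ge1$ we have $R_i>0$ and $\mu_iB_i\ge\varphi(\mu_i)$, so $C_i$ is not optimal at $\mu_i$. Since $y_i<B_i$, all cores that are optimal at $\mu_i$ come after $C_i$. Their rents therefore exceed $a_i$, and $x_i$ is a convex combination of those rents.

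By (12), the process ends with some $C_s=\{r\}$.

**Step 3: the cost.** Starting with no pointers, link $C_i$ to $C_{i+1}$ with threshold $\mu_i$, for $i=0,\dots,s-1$. Let $H_i$ be the subgraphs used, and let $T$ be the final tree. Define $t_0=0$, $u_s=0$, and
$$W_i=t_i+a_{i+1}+\mu_iB_i,\qquad t_{i+1}=t_i+W_i,\qquad u_i=u_{i+1}+W_i/\mu_i .$$
By (11), $t_i$ bounds the demand-weighted path length to $C_i$ just before stage $i$. By (10), $\sum_{k\ge i}\ell(H_k)\le u_i$.

Stages $i,i+1,\dots$ change pointers only at vertices of $\bigcup_{k\ge i}H_k$. The final pointer of each non-root vertex of this union is an edge of the union. So in $T$, each demand follows a prefix of its earlier path to $C_i$ and then stays in the union. Hence
$$A_M(T)\le t_i+Mu_i\qquad\text{for all }i\text{ and }M.\tag{13}$$

We show by forward induction that $t_i\le\frac52a_i$. If this holds for $i$, then $t_i\le\frac52x_i$ by (12). Therefore
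$$W_i\le\tfrac{15}2x_i+\tfrac73X_i,\qquad t_{i+1}\le10x_i+\tfrac73X_i\le\tfrac52a_{i+1}.$$

We show by backward induction that $u_i\le\frac{15}2B_i$. If this holds for $i+1$, then $\mu_iu_{i+1}\le\frac{15}2X_i$ by (12). Therefore
$$\mu_iu_i\le\tfrac{15}2x_i+\tfrac{59}6X_i\le\tfrac{15}2\mu_iB_i .$$

Combining these bounds,
$$t_i+\mu_iu_i=t_{i+1}+\mu_iu_{i+1}\le10x_i+\tfrac{59}6X_i\le10\,\varphi(\mu_i).$$
Put $\mu_{-1}=0$. For $i<s$, the line $t_i+Mu_i$ is at most $10\varphi(M)$ at both $M=\mu_{i-1}$ and $M=\mu_i$. By concavity of $\varphi$, the same holds between these points. For $M\ge\mu_{s-1}$, the constant $t_s$ is at most $10\varphi(M)$. These ranges cover all $M$, so (13) completes the proof. ∎

**Proof of Theorem 4.** The list of all cores gives ratio $10$ by (1).

For an algorithm, run a $\rho$-approximation for $A_M$ at each $M$ in a geometric grid of ratio $1+\varepsilon$ covering $[1,D]$. List the cores of the resulting trees, together with $\{r\}$ and a spanning tree. Proposition 11 gives simultaneous ratio $10\rho(1+\varepsilon)$.

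Lemma 10 with $p=0.573/M$ gives expected ratio below $2.796$ for small $\varepsilon$. Taking the best of polynomially many trials gives $\rho<2.798$ with high probability, and hence ratio $28$. A deterministic algorithm with $\rho=3.28$ is known [10, 12], and it gives ratio $32.9$. ∎
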